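\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{An Asymptotic Solution of the Erd\H{o}s Edge Intersection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,k)$ be the least size of an $n$-vertex graph that shares at least $k$ edges with each of its relabelled copies. Erd\H{o}s asked for this function in 1977. We prove that, as $k\to\infty$ and uniformly over the whole range $k\le\binom n2$,
\[
 f(n,k)^2=(1+o(1))\min\Bigl\{\frac34kn^2,\ \frac2{27}\min_{j\in\mathbb N}\,(j+1)\Bigl(n+\frac kj\Bigr)^3\Bigr\}.
\]
There is a phase transition at $k=0.807\ldots n$. Below it, a clique joined to a locally sparse regular graph is asymptotically optimal. Above it, equal disjoint cliques together with isolated vertices are asymptotically optimal.

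For $k=\Theta(n)$, the proof splits the graph into dense spots and a part with few $4$-cycles, reduces the problem to a variational inequality, and rounds the solution by a random process.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and a permutation $\pi$ of $V(G)$, call an edge $uv$ \emph{common} if $\pi(u)\pi(v)$ is also an edge. Let $\mu(G)$ be the least number of common edges over all $\pi$, and put
\[
 f(n,k):=\min\{e(G):|V(G)|=n,\ \mu(G)\ge k\}.
\]
Erd\H{o}s raised the problem of determining or estimating $f(n,k)$ in 1977; we follow the accounts in \cite{FH,Z4}. The cases $k\le3$ were known at that time. For large $n$, Fang and Hou~\cite{FH} recently proved $f(n,5)=2n-2$, and \.Zak~\cite{Z4} proved $f(n,4)=2n-4$. For general $k$, a random permutation gives
\begin{equation}\label{eq:avg}
 f(n,k)^2\ge k\tbinom n2,
\end{equation}
and the order of magnitude is $n\sqrt k$; see~\cite{Z13}. The following prediction for the constant is recorded in~\cite{FH}.

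\begin{conjecture}[Chung and Graham]\label{conj}
$f(n,\lfloor t(t-1)/4\rfloor)=tn/2+o(n)$.
\end{conjecture}

We determine $f(n,k)$ asymptotically, with no assumption on the relative sizes of $k$ and $n$. Put
\[
 F(n,k):=\min\Bigl\{\frac34kn^2,\ \frac2{27}\min_{j\in\mathbb N}\,(j+1)\Bigl(n+\frac kj\Bigr)^3\Bigr\}^{1/2}.
\]

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there exists $k_0$ such that, whenever $k_0\le k\le\binom n2$,
\[
 (1-\varepsilon)F(n,k)\le f(n,k)\le(1+\varepsilon)F(n,k).
\]
\end{theorem}

Let $\kappa_*=0.807\ldots$ be the least positive root of $32(3+\kappa)^3=2187\kappa$. Then $F(n,k)=\frac{\sqrt3}2n\sqrt k$ exactly when $k\le\kappa_*n$. Thus Conjecture~\ref{conj} fails for every large $t$, and so do the estimates $f(n,k)\ge n\sqrt k-O(1)$ and $f(n,k)\sim2n\sqrt k$ quoted in~\cite{FH} for large $k$. Beyond $\kappa_*n$ the optimal $j$ runs through $3,4,5,\ldots$, and $F(n,k)\sim n\sqrt{k/2}$ when $k/n\to\infty$.

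Nearly all the difficulty lies in the critical range $k=\Theta(n)$. Throughout the paper we write $T=\tau^2$, and we define
\[
 \Phi_j(\tau):=j\Bigl(\frac32\Bigl(\frac T{j+1}\Bigr)^{1/3}-1\Bigr),\qquad
 \Phi(\tau):=\max\Bigl\{\frac T3,\Phi_1(\tau),\Phi_2(\tau),\ldots\Bigr\}.
\]
Then $F(n,k)=\frac12\tau n^{3/2}$, where $\Phi(\tau)=k/n$.

\begin{theorem}\label{thm:window}
Fix $\tau>0$. Every $n$-vertex graph $G$ with $e(G)\le\frac12\tau n^{3/2}$ satisfies $\mu(G)\le(\Phi(\tau)+o(1))n$.
\end{theorem}

The average degree here has order $\sqrt n$. This is the scale of the Bollob\'as--Eldridge--Catlin conjecture, whose asymptotic form was proved by Kim and Liu and sharpened by Kang, Kim and Zhang (see~\cite{KKZ}). Those results give $\mu(G)=0$ when $\Delta(G)\le(1-\varepsilon)\sqrt n$. Theorem~\ref{thm:window} is sharp for every $\tau$ and allows arbitrary degrees.

As in the core--buffer method of~\cite{FH}, we exchange the vertices of high degree with vertices of low degree. The main obstacle is that vertices of linear degree and dense parts of the graph force common edges in different ways, and a mixture might beat both. Our first idea is to separate the two effects using \emph{dense spots}, a notion from the sparse decomposition of Ajtai, Koml\'os, Simonovits and Szemer\'edi (see~\cite{HKP}). We place the core so that its neighbours along dense edges form a set of size $o(n)$, which can be relabelled almost freely. The remaining edges cost nothing away from the core. This is related to the theorem of G\"orlich and \.Zak~\cite{GZ} on packing $C_4$-free graphs. Our second idea is to solve the resulting variational problem by examining only the largest degree in an extremal counterexample.

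Section~2 contains the constructions and elementary tools. Section~3 solves the variational problem, and Section~4 proves the rounding lemma. Section~5 proves both theorems, and Section~6 has concluding remarks.

\section{Preliminaries}

For vertex sets $X,Y$, let $d_X(v)$, $e(X)$ and $e(X,Y)$ have their usual meanings, and let $\vol(X)$ be the sum of the degrees in $X$. We write $A_G$ for the adjacency matrix, $x_+=\max\{x,0\}$, and $\Poi(\ell)$ for a Poisson variable of mean $\ell$. We use the following theorem.

\begin{theorem}[Sauer and Spencer~\cite{SS}]\label{thm:SS}
If $2\Delta(G)^2<|V(G)|$, then $\mu(G)=0$.
\end{theorem}

For $y\ge0$, let $\phi(y):=\max_{j\in\mathbb Z_{\ge0}}\bigl(jy-\binom{j+1}2\bigr)$. This is the piecewise linear interpolation of $\binom y2$ at the integers. Its convex conjugate is $\phi^*(z)=\sup_{y\ge0}(yz-\phi(y))=\sum_{j\ge0}(z-j)_+$. The function $\phi(y)/y^2$ is non-decreasing, and
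\begin{equation}\label{eq:phi}
 \tfrac12y(y-1)\le\phi(y)\le\tfrac12(y-t/2)^2\qquad(0\le t\le1).
\end{equation}
We shall compare $\Phi$ with the two functions
\[
 \Psi(\tau):=\max\Bigl\{\frac{3T}{10},\ \frac{2T}5-\frac16,\ \Phi_1(\tau),\Phi_2(\tau),\ldots\Bigr\},\qquad
 \Lambda(\tau):=\frac{T-1}2+\frac{0.225}T.
\]

\begin{lemma}\label{lem:calc}
The following statements hold.
\begin{enumerate}
\item[(a)] $\Phi=T/3$ if and only if $T\le3\kappa_*$. Also $\Psi=0.3T$ for $T\le5/3$, and $\Psi\le\Phi$ for $T\ge2.4$.
\item[(b)] $\Psi\ge\Lambda$ for $T\ge5/3$.
\item[(c)] If $j\ge3$ and $\Phi_j\ge\Phi_{j+1}$, then $T<j+1$.
\item[(d)] For $T>5/3$, each one-sided derivative $L$ of $\Psi$ with respect to $\tau$ satisfies $L\ge0.8\tau$ and $L\tau\ge T-0.48$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\Phi_j(\tau)$ is concave in $j$. Maximising the differences shows that $\Phi_1\le T/4$, $\Phi_2\le T/3$ and $\Phi_2<\frac25T-\frac16$. Moreover $\Phi_3\le\Phi_2$ for $T\le2.3$, and $\Phi_4\le\Phi_3$ for $T\le3.2$. The function $\Phi_3-T/3$ increases for $T\le4$ and vanishes at $T=3\kappa_*=2.42\ldots$.

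Write $N=j+1$, $T=NA^3$ and $x=N(1-A)$. Then
\[
 T\Bigl(\Phi_j-\frac{T-1}2\Bigr)=\frac32x\Bigl(1-x+\frac{x^2}{3N}\Bigr)\Bigl(1-\frac xN\Bigr)^3.
\]
For $N\ge4$ and $0.26\le x\le0.68$, this is log-concave in $x$ and increasing in $N$. It exceeds $0.225$ at $(N,x)=(4,0.26)$, $(4,0.632)$ and $(5,0.68)$. Hence $\max_j\Phi_j\ge\Lambda$ for $T$ in $[2.39,3.26]$, in $[3.23,4.22]$, and in $[N-1.8,N-0.78]$ for each $N\ge6$. These intervals cover $[2.39,\infty)$. The function $\frac25T-\frac16$ is at least $\Lambda$ on $[5/3,2.39]$ and at most $\Lambda$ on $[2.4,\infty)$, and $\Lambda>T/3$ for $T\ge3$. This proves (a) and (b).

If $N\ge4$ and $\Phi_j\ge\Phi_{j+1}$, then
\[
 1/A\ge\tfrac32\bigl(N(1+1/N)^{-1/3}-N+1\bigr)\ge1+0.279/N.
\]
The last step is a direct evaluation for $N=4$. For $N\ge5$ it follows from the Taylor bound $1+\frac1{3N}-\frac7{27N^2}$. Thus $x\ge0.26$, which gives (c). The derivative $L=jA/\tau$ of $\Phi_j$ then satisfies $L/\tau=j/(NA^2)\ge0.8$ and
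\[
 L\tau-T=A(2x-1-x^2/N)\ge-(1-0.26/N)(0.48+0.0676/N)\ge-0.48.
\]
The only other branch of $\Psi$ active for $T>5/3$ is $\frac25T-\frac16$, and it is active only when $T\le2.4$. This proves (d).
\end{proof}

To prove Theorem~\ref{thm:main}, it suffices to consider sequences with $k\to\infty$ and $k/n\to\kappa\in[0,\infty]$.

\begin{lemma}\label{lem:upper}
Along every such sequence, $f(n,k)\le(1+o(1))F(n,k)$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$. Suppose first that $\kappa\le\kappa_*$. Take an even $\ell\sim(1+\varepsilon)\sqrt{k/3}$. Let $H$ be the circulant graph on $\mathbb Z_{n-\ell}$ generated by a Sidon set of size $\ell/2$ in $[1,n/3]$; recall that $[1,m]$ contains a Sidon set of size $(1-o(1))\sqrt m$. Then $H$ is $\ell$-regular with bounded codegrees, so any $\ell$ vertices span $O(\ell^{3/2})$ edges. Add a set $C$ of $\ell$ universal vertices. The resulting graph has at most $\frac32\ell n$ edges. If $\pi(C)$ meets $C$, there are at least $n-1\ge k$ common edges. Otherwise there are $\ell^2+\ell^2-o(\ell^2)$ common edges meeting $C$. In addition, the $\ell^2-o(\ell^2)$ edges of $H$ meeting $\pi^{-1}(C)$ are common. So $\mu\ge k$.

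Next suppose that $\kappa_*<\kappa<\infty$. Choose $\tau$ and $j\ge3$ with $\Phi(\tau)=\Phi_j(\tau)=\kappa+\varepsilon$, and put $A=(T/(j+1))^{1/3}<1$. Take $q\sim A^2\sqrt n/\tau$ disjoint cliques of nearly equal order covering $\lceil An\rceil$ vertices, and leave the other vertices isolated. This graph has $(\frac12+o(1))\tau n^{3/2}$ edges. If $\pi$ sends $y_{ii'}$ vertices from clique $i$ to clique $i'$, then $\sum y_{ii'}\ge(2A-1)n$. The number of common edges is therefore
\[
 \sum\binom{y_{ii'}}2\ge j(2A-1)n-\binom{j+1}2q^2=(\Phi_j(\tau)+o(1))n\ge k.
\]

Finally let $\kappa=\infty$, so that $F\sim n\sqrt{k/2}$. If $k\le n^{3/2}$, cover all vertices by $q\sim(1-\varepsilon)n/\sqrt{2k}$ nearly equal cliques. Convexity gives $\mu\ge n^2/(2q^2)-n/2\ge k$. If $k>n^{3/2}$, take $G(n,p)$ with $p^2\binom n2=(1+\varepsilon)k$, or $K_n$ if this gives $p>1$. For fixed $\pi$, the number of common edges is a sum of indicators with mean at least $(1+\varepsilon)k$. Their dependency graph has maximum degree two. Chernoff's inequality, applied to three independent classes, bounds the probability of fewer than $k$ common edges by $e^{-\Omega(k)}=o(1/n!)$.
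\end{proof}

The next lemma will provide positions for the core.

\begin{lemma}\label{lem:spots}
Let $H$ have at most $n$ vertices and $\Delta(H)=O(\sqrt n)$. There is an edge partition $H=H_1\cup H_2$ with $\tr A_{H_2}^4=o(n^{5/2})$ and the following property. For $c\le n^{1/2+o(1)}$, every set of $\Omega(n)$ vertices contains a set $B$ with $|B|=c$, $e_H(B)=o(n)$ and $|N_{H_1}(B)|=o(n)$.
\end{lemma}

\begin{proof}
Put $\gamma=1/\log\log n$ and start with $H_2=H$. While $\tr A_{H_2}^4\ge\gamma n^{5/2}$, some edge $uv$ lies in $\Omega(\gamma n)$ closed $4$-walks of $H_2$. Then $N(u)\cup N(v)$ spans $\Omega(\gamma n)$ edges of $H_2$. Call this set a \emph{spot}, and move those edges to $H_1$. We obtain $O(\sqrt n/\gamma)$ spots, each of order $O(\sqrt n)$.

Divide the spots evenly into $\lceil\log n\rceil$ groups. In a set of $\Omega(n)$ vertices, at least half lie in $O(1/\gamma)$ spots. Hence $n^{1-o(1)}$ of them have all their spots in the same $O(1/\gamma)$ groups. These groups cover $O(n/(\gamma^2\log n))=o(n)$ vertices. A random $c$-subset of the $n^{1-o(1)}$ vertices spans at most $n^{1/2+o(1)}$ edges in expectation.
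\end{proof}

\begin{lemma}\label{lem:poisson}
Let $D,D'>0$, $\rho,\ell\ge0$ and $c=\Poi(\ell)$. Choose $\zeta\ge0$ so that $y=(\zeta-c)_+$ has mean $\rho D$. Then $\zeta\le\rho D+\ell$ and
\[
 \frac{\E[\phi(y)+cy]}D\le\frac{\phi(\rho(D+D'))}{D+D'}+\frac{\ell^2}{2D'}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $y\ge\zeta-c$. With $z=\lfloor\zeta\rfloor$ we have $\phi(y)+cy=zy-\phi^*(z-c)$. Let $X_t,Y_t$ be independent Poisson processes of rates $D,D'$, and take $c=Y_{\ell/D'}$. Take expectations in
\[
 (z-X_t-Y_t)_+\le(z-X_t-c)_++(c-Y_t)_+
\]
and integrate over $t\ge0$. This gives $\phi^*(z)/(D+D')\le\E\phi^*(z-c)/D+\ell^2/(2D')$. The lemma follows from the definition of $\phi^*$.
\end{proof}

\section{No mixture beats the two constructions}

A \emph{profile} is a random vector $(d,r,s)$ taking finitely many values, called \emph{types}. Each type has $d>0$ and $r,s\ge0$, or is the \emph{isolated} type $(0,0,0)$. In Section~5, $r$ will measure excess edges to the core, $s$ the edges outside the spots, and $d$ the other non-core edges. Put
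\[
 w=r+s,\qquad g=d+w,\qquad h=1/\E[1/g].
\]
Bars denote means, and primes denote an independent copy. A \emph{plan} is a symmetric function $\rho\ge0$ of two types whose mean in either variable is $1$. Define
\[
 V:=\min_\rho\E\Bigl[\frac{\phi(\rho dd')}{dd'}+\rho^2rs'\Bigr],
\]
where the fraction is $0$ if $dd'=0$. The main result of this section is as follows.

\begin{theorem}\label{thm:var}
If $\Sigma\ge\bar r$, then $V+\frac14(\Sigma-\bar r)^2+\Sigma h\le\Phi(\bar g+\Sigma)$.
\end{theorem}

Let $\chi(h)=\max_{0\le t\le1}\bigl(\frac t2-\frac{t^2}{8h^2}\bigr)$. This equals $h^2/2$ for $h^2\le\frac12$, and $\frac12-\frac1{8h^2}$ otherwise. By \eqref{eq:phi}, the plan $\rho=1$ gives
\begin{equation}\label{eq:unif}
 V\le\min\bigl\{\tfrac12\bar d^{\,2},\ \tfrac12\bar g^2-\chi(h)\bigr\}+\bar r\bar s,\qquad \bar r\bar s\le\bar w^2/4.
\end{equation}
In the second term of the minimum, $g$ may be replaced by any variable $g^\circ\ge d$, and $h$ by its harmonic mean.

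\begin{lemma}\label{lem:crude}
If $\tau=\bar g$ and $V>\Psi(\tau)$, then $\bar w<\tau/4$, $T>5/3$ and $\tau\ge1.27h$.
\end{lemma}

\begin{proof}
Put $x=\bar w/\tau$. By \eqref{eq:unif},
\begin{equation}\label{eq:x}
 \tfrac12(1-x)^2+\tfrac14x^2>\Psi(\tau)/T\ge0.3,
\end{equation}
so $x<1/4$.

Suppose that $T\le5/3$. We find a plan $\rho=1-\xi\xi'$, with $|\xi|\le1$ and $\E\xi=0$, such that $\E[\phi(\rho dd')/(dd')]\le0.3\bar d^{\,2}$. Since $\rho\le2$, this gives the contradiction $V\le0.3\bar d^{\,2}+\bar w^2\le0.3T$. If $\Pr(d=0)\ge\frac12$, take $\xi=1$ on $\{d>0\}$. Otherwise choose $H>0$ so that $\xi=\max\{-1,1-H/d\}$ has mean zero. Put
\[
 \eta=\min\{1,2d/H\},\quad m=1-2\E(1-\eta),\quad C=1-H/\bar d,\quad y=\E(H-2d)_+/\bar d.
\]
We have $\xi d=d-H+(H-2d)_+$, $\xi^2d=d-H-H\xi$ and $H\eta^2/d=2\eta-1-\xi$. Hence
\[
 \E\xi d=(C+y)\bar d,\qquad\E\xi^2d=C\bar d,\qquad\E[\eta^2/d]=m/H.
\]
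In particular $C\ge0$, $mH=(1-C-2y)\bar d$ and $0\le m\le1-2y$. Also $\E\rho\eta\eta'\ge\E\rho(\eta+\eta'-1)=m$. Apply \eqref{eq:phi} with $t=0.6H\bar d\eta\eta'\le1$ to obtain
\begin{align*}
 \frac1{\bar d^{\,2}}\E\frac{\phi(\rho dd')}{dd'}
 &\le\tfrac12-(C+y)^2+\tfrac12C^2-0.3(1-C-2y)+0.045(1-2y)^2\\
 &=0.245+0.3C+0.42y-(0.5C^2+2Cy+0.82y^2).
\end{align*}
With $z=0.7C+0.9y$, this is at most $0.245+\frac7{15}z-z^2<0.3$. Thus $T>5/3$.

Finally, assume $h>0$, and use \eqref{eq:unif} with $g^\circ=g-\delta w$, where $\delta=0.253x$. Since $\frac12(1-\delta x)^2+\frac14x^2\le\frac12$, we get $V\le\frac{T-1}2+\frac1{8(1-\delta)^2h^2}$. Therefore
\[
 \tau/h\ge(1-0.253x)\sqrt{8T\bigl(\Psi(\tau)-\tfrac{T-1}2\bigr)}.
\]
If $T\le2.3$, the radicand is at least $8(T/3-T^2/10)>1.9$. If $T\ge2.3$, it is at least $1.8$ by Lemma~\ref{lem:calc}(b). In that case $\Psi\ge0.3275T$, so $x<0.205$ by \eqref{eq:x}. Both cases give $\tau/h\ge1.27$.
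\end{proof}

\begin{lemma}\label{lem:free}
Every profile satisfies $V\le\Psi(\bar g)$.
\end{lemma}

\begin{proof}
Suppose not. After a slight increase of $d$, we have a counterexample with non-isolated types $1,\ldots,I$ only. Put $\theta_i=w_i/g_i$, $\lambda_i=1-\theta_i$ and
\begin{equation}\label{eq:phiij}
 \phi_{ij}(y):=\frac{\phi(\lambda_i\lambda_jy)}{\lambda_i\lambda_j}+\frac{r_is_j+s_ir_j}{2g_ig_j}y^2\le\lambda_i\lambda_j\phi(y)+\tfrac12\theta_i\theta_jy^2.
\end{equation}
These functions are unchanged when a type is multiplied by a positive scalar. The symmetrised cost of the pair $i,j$ is $\phi_{ij}(\rho g_ig_j)/(g_ig_j)$. Let $\alpha_i$ be the probability of type $i$, and put $\nu_i=\alpha_i/g_i$. By convex duality there are real numbers $p_i$ such that $V$ equals
\[
 K:=2\sum_i\alpha_ip_i-\sum_{i,j\ge1}W_{ij}\nu_i\nu_j,\qquad W_{ij}:=\phi_{ij}^*(p_i+p_j)\ge0.
\]
Note that $W_{ij}=0$ exactly when $p_i+p_j\le0$.

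\medskip\noindent\emph{An extremal counterexample.}
Keep $p_i$ and $W_{ij}$ fixed. Add an isolated type with probability $\alpha_0$ and a variable $p_0\in[-\max|p_i|,0]$, subject to $\alpha_0\alpha_i(p_0+p_i)\le0$ for all $i$. Maximise $K-\Psi(\tau)$, where $\tau=\sum_{i\ge1}\alpha_i^2/\nu_i$, over $p_0$, all probability vectors $\alpha$, and all $\nu\in[0,\infty]^I$. With $0\cdot\infty=0/0=0$, this is an upper semicontinuous function on a compact set. Its maximum is attained and is positive.

Discard the types $i\ge1$ with $\alpha_i=0$, and relabel so that $p_1>0$ is the largest remaining $p_i$. If $\nu_i=\infty$, then $p_i\le-p_1$, and we may transfer $\alpha_i$ to $\alpha_0$. So we may assume that $p_0=-p_1$ and $0<\nu_i<\infty$. Rescale type $i$ so that $g_i=\alpha_i/\nu_i$. We obtain a profile with $\bar g=\tau$, and weak duality gives $V\ge K>\Psi(\tau)$. Lemma~\ref{lem:crude} applies to this profile. In particular $\Psi(\tau)>1/2$.

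Locally, $\Psi$ is a maximum of finitely many smooth functions. The multiplier rule therefore gives a number $L$ between its one-sided derivatives, and a number $J$, such that
\[
 x_i:=p_i+J/2=Lg_i,\qquad 2\sum_jW_{ij}\nu_j=Lg_i^2,\qquad t:=p_1-J/2\ge0,\qquad t\alpha_0=0.
\]
These come from varying $\alpha_i$, $\nu_i$ and $\alpha_0$, respectively. Consequently $g_1=\max_i g_i\ge\tau$, $x_1=J+t$, $K=\frac32L\tau-J$ and
\begin{equation}\label{eq:top}
 x_1^2\ge2L\sum_j\nu_j\bigl(y_j(x_j+t)-\phi_{1j}(y_j)\bigr)\qquad\text{for all }y_j\ge0.
\end{equation}
Put $\theta=\theta_1$, $\lambda=\lambda_1$ and $S=L\sum_j\nu_jx_j^2=L^3\tau$. The number $L$ satisfies the bounds of Lemma~\ref{lem:calc}(d), so $x_1\ge L\tau>4/3$.

\medskip\noindent\emph{Case 1: $\theta\ge0.4$.}
Put $b=\lambda\bar d+\theta\bar w$. Since $\bar w<\tau/4$, we have $b\le0.6\tau<L$. Taking $y_j=g_1g_j$ in \eqref{eq:top} and using $\phi(y)\le y^2/2$ gives $Lg_1\ge2L\tau+2t-bg_1$. Thus
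\[
 2K=3L\tau-2Lg_1+2t\le L\tau-(L-b)g_1\le b\tau\le0.6T,
\]
a contradiction.

\medskip\noindent\emph{Case 2: $\theta<0.4$ and $t\le\theta/2$.}
Put $z=x_1/\lambda$, $Y=\lceil z\rceil$ and $\Gamma=2\phi(Y)/Y^2=1-1/Y$. We have $Y\ge2$, and $Y\ge3$ if $\theta\ge1/3$. Hence $\theta\le\lambda\Gamma$, and \eqref{eq:phiij} gives $\phi_{1j}(y)\le\lambda\Gamma y^2/2$ for $y\le Y$. Taking $y_j=Yx_j/x_1$ in \eqref{eq:top}, we obtain $x_1^4\ge2S\lambda\phi^*(z)$. Since $L\tau=(ST)^{1/3}$,
\[
 K\le\lambda\Bigl[\frac32\Bigl(\frac{Tz^4}{2\phi^*(z)}\Bigr)^{1/3}-z\Bigr]+t.
\]
The bracket is convex in $z$ between consecutive positive integers, because $\phi^*$ is affine there. It equals $\Phi_j(\tau)$ at $z=j$. So $K\le\lambda\Psi(\tau)+\theta/2\le\Psi(\tau)$, a contradiction.

\medskip\noindent\emph{Case 3: $\theta<0.4$ and $q:=t-\theta/2>0$.}
Now $\alpha_0=0$. By \eqref{eq:phi} and \eqref{eq:phiij},
\[
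 \phi_{1j}(y)\le\lambda\phi(y)+\theta y/2\le\tfrac\lambda2(y-\tfrac12)^2+\theta y/2.
\]
Taking $y_j=(x_j+q)/\lambda+\frac12$ in \eqref{eq:top} gives $x_1^2\ge Z_2/\lambda+Z_1$, where
\[
 Z_1=L^2+qL/h,\qquad Z_2=S+2qL^2+q^2L/h.
\]
We have $S\ge0.8(L\tau)^2>1.4$, $Z_2\ge S+q$, and $J-S\le\frac32L\tau-\frac12-0.8(L\tau)^2<0.08$. Using $x_1=J+q+\theta/2$ and $1/\lambda\ge1+\theta+\theta^2$, we deduce
\begin{equation}\label{eq:case3}
 (J+q)^2\ge Z_1+Z_2+\theta(\theta-0.08)\ge Z_1+Z_2-0.0016.
\end{equation}

Put $J_1=\frac32L\tau-\Lambda(\tau)$, so that $0<J+q<J_1+q$. Write $\delta=L\tau-T\ge-0.48$, $\gamma=0.225/T$ and $y=L/h-1$. Expanding gives
\[
 Z_1+Z_2-(J_1+q)^2=c+(y-b)q+yq^2,
\]
where
\[
 b=-\delta-\frac{2\delta^2}T-2\gamma,\qquad
 c=\frac7{60}+\frac34\Bigl(\delta+\frac13\Bigr)^2+\frac{\delta^2+\delta^3+0.225(3\delta+1-\gamma)}T.
\]
The last numerator increases with $\delta$. As $\gamma\le0.135$, it is positive at $-0.45$ and exceeds $-0.01$ at $-0.48$. For $\delta\le-0.45$ we have $\frac34(\delta+\frac13)^2>0.01$. Hence $c\ge7/60>0.115+0.0016$.

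To contradict \eqref{eq:case3}, it now suffices to show that $y>0$ and $b\le y+2\sqrt{0.115y}$. Put $\varrho=-\delta/T\le0.2$. Lemma~\ref{lem:crude} gives $y\ge0.27-1.27\varrho>0$. If $\delta\ge0$, then $b<0$. Otherwise
\[
 b=|\delta|(1-2\varrho)-0.45\varrho/|\delta|\le0.48-1.8975\varrho.
\]
By concavity we need only compare these bounds at $\varrho=0$ and $\varrho=0.2$. There the required inequalities are $0.48\le0.27+2\sqrt{0.03105}$ and $0.1005\le0.016+2\sqrt{0.00184}$, and both hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Put $\tau=\bar g+\Sigma$, and denote the left side by $R$. Multiplying the profile and $\Sigma$ by $\lambda\ge1$ multiplies $R$ by at least $\lambda^2$. By Lemma~\ref{lem:calc}(a) we may therefore assume $T\ge2.4$, so that $\Phi\ge\Psi\ge\Lambda$ at $\tau$.

Suppose first that $h\le0.77\bar g$. Lemma~\ref{lem:free} gives $R\le\Psi(\bar g)+0.77\Sigma\bar g+\Sigma^2/4$. If $\bar g^2\ge5/3$, this is at most $\Psi(\tau)$ by Lemma~\ref{lem:calc}(d). Otherwise it is at most $T/3$, since $\Psi(\bar g)=0.3\bar g^2$ and $(0.77-\frac23)^2\le4\cdot\frac1{30}\cdot\frac1{12}$.

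Now let $0.77\bar g<h\le\bar g$. Put $w_0=\min\{\bar g,1/(2\bar g)\}$, so that $\frac12\bar g^2-\chi(\bar g)=\frac12(\bar g-w_0)^2$. Define $w_1\in[0,w_0]$ by $\frac12\bar g^2-\chi(h)=\frac12(\bar g-w_1)^2$. Substitute $\bar d=\bar g-\bar w$ and $\bar s=\bar w-\bar r$ in \eqref{eq:unif}. As a function of $\bar w$, the bound is non-decreasing on $[0,w_1]$ and convex on $[w_1,\bar g]$. It is therefore largest at $\bar g$ or at $w_1$. In the first case, with $a=(\Sigma+\bar r)/2$,
\begin{equation}\label{eq:cone}
 R\le\bar r(\bar g-\bar r)+\tfrac14(\Sigma-\bar r)^2+\Sigma\bar g=a^2+2a(\tau-2a)\le T/3.
\end{equation}
In the second case,
\[
 R\le Q(h):=\tfrac12T-\chi(h)-\Sigma(\bar g-h)-\tfrac14\Sigma^2+\bar r\bigl(w_0-\tfrac12\Sigma-\tfrac34\bar r\bigr).
\]

We first show that $Q(\bar g)\le\Phi(\tau)$. If $\bar g^2\le\frac12$, this is \eqref{eq:cone}. Otherwise, maximising over $\bar r$ gives
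\[
 Q(\bar g)\le\frac{T-1}2+\frac5{24\bar g^2}-\frac\Sigma{6\bar g}-\frac{\Sigma^2}6
 =\frac T3-\frac13\Bigl(\bar g-\frac1{2\bar g}\Bigr)\Bigl(\frac{\bar g}2+\frac5{4\bar g}-\tau\Bigr).
\]
For $T\le5/2$, the last expression is at most $T/3$. For $T\ge5/2$, we have
\[
 \frac5{24}\Bigl(\frac1{\bar g^2}-\frac1T\Bigr)\le\frac{\Sigma(2\bar g+\Sigma)}{12\bar g^2}\le\frac\Sigma{6\bar g}+\frac{\Sigma^2}6,
\]
so $Q(\bar g)\le\frac{T-1}2+\frac5{24T}\le\Lambda(\tau)$.

Next, $\chi(h)\ge\chi(\bar g)-w_0(\bar g-h)$. This follows from convexity if $\bar g^2\le\frac12$, and otherwise from taking $t=h/\bar g$ in the definition of $\chi$. So $Q(h)\le Q(\bar g)$ if $\Sigma\ge w_0$.

It remains to consider $\Sigma<w_0$. Then $\bar g+w_0>\tau>3/2$, so $\bar g>1$ and $x:=\Sigma\bar g<1/2$. The function $Q$ is convex on $[0.77\bar g,\bar g]$, so it suffices to bound $Q(0.77\bar g)$. Since $\bar g^2\ge T-2.5x$ and $\bar r\le\Sigma$,
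\[
 \bar g^2\Bigl(Q(0.77\bar g)-\frac{T-1}2\Bigr)\le0.211-0.552x+0.325x^2+m(x),
\]
where $m(x)=\max_{0\le z\le x}z(\frac12-\frac x2-\frac34z)$. Also $0.225\bar g^2/T\ge0.225-0.235x$. So $Q(0.77\bar g)\le\Lambda(\tau)$ provided that
\[
 m(x)\le0.014+0.317x-0.325x^2.
\]
This holds for $x\le\frac14$, where $m(x)=\frac12x-\frac54x^2$. It also holds for $\frac14\le x\le\frac12$, where $m(x)\le3/64$.
\end{proof}

\section{Fractional relabellings can be rounded}

In this section $H=H_1\cup H_2$ is an edge partition of a graph on a set $U$ of $N\to\infty$ vertices. We assume that $\Delta:=\Delta(H)=O(\sqrt N)$ and $\tr A_{H_2}^4=o(N^{5/2})$. The eigenvalues of $A_H$ have absolute value at most $\Delta$, and their squares sum to at most $N\Delta$. H\"older's inequality for Schatten norms therefore gives, for fixed $a\ge3$,
\begin{equation}\label{eq:walks}
 \tr(A_{H_2}A_H^{a-1})\le\|A_{H_2}\|_4\|A_H^{a-1}\|_{4/3}=o(N^{(a+1)/2}).
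\end{equation}

A \emph{site} is a pair $x=(u,v)\in U^2$, with \emph{source} or row $u$ and \emph{target} or column $v$. Sites $(u,v)$ and $(u',v')$ \emph{conflict} if $uu',vv'\in E(H)$. The conflict is \emph{soft} if both edges lie in $H_1$, and \emph{sparse} otherwise. Each site has a charge $c_x\ge0$, and we assume $\sum_xc_x^2=O(N^2)$. A \emph{matching} is a set of sites in distinct rows and columns. Its \emph{cost} is the number of conflicting pairs in it plus the sum of its charges.

We begin with a switching lemma. Exchanges of three images are a standard device in packing; see~\cite{GZ}.

\begin{lemma}\label{lem:repair}
Let $A\subseteq U$ have size $\Omega(N)$, and let a matching miss at most $\delta N$ rows, where $\delta$ is sufficiently small. Any equal-sized sets of unmatched sources and targets can be inserted by a random modification of expected cost $O(\sqrt\delta N)$. Each inserted target receives a source in $A$, and each inserted source receives a target in $A$. Each old site is altered with probability $O(\delta)$.
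\end{lemma}

\begin{proof}
Pair up the sources and targets to be inserted. For each pair $(u,v)$, choose old sites $(u_1,v_1)$ and $(u_2,v_2)$ with $u_1,v_2\in A$. Make these choices uniformly, subject to all chosen sites being distinct. Replace the two sites by $(u_1,v)$, $(u,v_2)$ and $(u_2,v_1)$. Given the other choices, each choice is uniform among $\Omega(N)$ possibilities. So each new site is in $O(1+\Delta^2/N)=O(1)$ conflicts in expectation. The expected new charge is $O(\delta N)$ plus $O(1/N)$ times the total charge of the inserted rows and columns. By the Cauchy--Schwarz inequality this is $O(\sqrt\delta N)$.
\end{proof}

The next proof combines two known ideas. One is the random-order rule behind the Caro--Wei bound and its extension to degenerate subgraphs~\cite{AKS}. The other is division by survival probabilities, which is used for packing in~\cite{KKZ}.

\begin{lemma}\label{lem:round}
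Let $\omega_x,y_x\ge0$ and $D_x,1/D_x>0$ be uniformly bounded. Suppose that
\begin{enumerate}
\item[(i)] for all but $o(N^2)$ sites $x$, the sum of $\omega$ over the sites in soft conflict with $x$ is at most $D_xN$;
\item[(ii)] all but $o(N)$ rows and columns of $(\omega_xy_x/D_x)$ have mean $1+o(1)$.
\end{enumerate}
Then some perfect matching has cost at most
\begin{equation}\label{eq:round}
 \frac1N\sum_x\frac{\omega_x(\phi(y_x)+c_xy_x)}{D_x}+o(N).
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. Multiply $y$ by $1-\delta$, and set it to zero on the exceptional sites, rows and columns. All row and column means are now at most $1-\delta/2$. With $\xi$ uniform on $[0,1]$, put $q_x(t)=\Pr(\Poi(D_xt)+\xi\le y_x)$. Then
\begin{equation}\label{eq:integrals}
 \int_0^\infty q_x(t)\,dt=\frac{y_x}{D_x},\qquad
 \int_0^\infty\E\bigl[\Poi(D_xt);\,\Poi(D_xt)+\xi\le y_x\bigr]dt=\frac{\phi(y_x)}{D_x}.
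\end{equation}
Choose a constant $t_1$ with $\int_{t_1}^\infty q_x\le\delta$ for all $x$. For a set $X$ of sites, write $\alpha_t(X)=\frac1N\sum_{x\in X}\omega_x\int_0^tq_x$. Let $R_x$ and $C_x$ be the row and column of $x$. Let $S_x$ and $F_x$ be the sets of sites in sparse and in soft conflict with $x$. Define
\[
 p_x(t)=(1-\alpha_t(R_x))(1-\alpha_t(C_x))e^{-\alpha_t(S_x)}.
\]
This is bounded away from zero.

\medskip\noindent\emph{The process.}
During $[0,t_1]$, points arrive at each site $x$ according to independent Poisson processes of rate $\omega_x/(Np_x(t))$. A point $(x,t)$ is a \emph{candidate} if no earlier accepted point lies in $R_x\cup C_x\cup S_x$. Its \emph{rank} is the number of earlier candidates in $F_x$, plus an independent Poisson variable of mean $t(D_x-\omega(F_x)/N)_+$. A candidate is \emph{accepted} if its rank plus an independent copy of $\xi$ is at most $y_x$. The accepted points form a matching with no sparse conflicts. Its number of soft conflicts is at most the sum of their ranks.

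\medskip\noindent\emph{Asymptotic independence.}
Insert a point $(x,t)$, with $x$ uniformly random, and determine its status by exploring backwards in time. There is one branch for the row $R_x$, one for the column $C_x$, and one for each earlier point of $S_x\cup F_x$. For points of $F_x$ we ask only whether they are candidates. The same applies at every later stage, so two soft steps are never consecutive. The expected number of exploration paths of length $\ell$ is $O(1)^\ell/\ell!$. Up to an arbitrarily small probability, it thus suffices to consider paths of bounded length.

Run the branches on independent copies of the process. They can be coupled with the true exploration unless a point reached by one branch also lies in a set examined by another branch, or is reached again from the root. Such a coincidence produces a cycle of points through $x$. This cycle does not consist only of soft steps, only of row steps, or only of column steps.

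Suppose the cycle has $a$ conflict steps, $b$ row steps and $c$ column steps. The expected number of such cycles is $O(N^{-a-b-c-1})$ times the number of choices of sources and targets. The sources can be chosen in $O(N^c\Delta^a)$ ways if $c\ge1$, and in $O(N\Delta^{a-1})$ ways if $c=0$. The same holds for the targets, with $b$ in place of $c$. The expectation is therefore $O(N^{-1/2})$ if $b+c\ge1$. If $b=c=0$, then $a\ge3$ and one of the two closed walks uses an edge of $H_2$. The expectation is then $o(1)$ by \eqref{eq:walks}. So the coupling succeeds with probability $1-o(1)$.

\medskip\noindent\emph{The acceptance probabilities.}
Let $P_x(t)$ and $Q_x(t)$ be the probabilities that an inserted point $(x,t)$ is a candidate and is accepted. The expected numbers of candidates and of accepted points in $X$ before time $t$ are
\[
 \hat\beta_t(X)=\frac1N\sum_{x\in X}\omega_x\int_0^t\frac{P_x}{p_x},\qquad
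 \hat\alpha_t(X)=\frac1N\sum_{x\in X}\omega_x\int_0^t\frac{Q_x}{p_x}.
\]
A row or column contains at most one accepted point. The coupling and Poisson thinning thus give, with errors that are $o(1)$ in mean over $x$,
\begin{align*}
 P_x(t)&=(1-\hat\alpha_t(R_x))(1-\hat\alpha_t(C_x))e^{-\hat\alpha_t(S_x)}+o(1),\\
 Q_x(t)&=P_x(t)\Pr\Bigl(\Poi\bigl(\hat\beta_t(F_x)+t(D_x-\omega(F_x)/N)_+\bigr)+\xi\le y_x\Bigr)+o(1).
\end{align*}
Without the errors, this system is solved by $P=p$ and $Q=pq$. Its right sides are Lipschitz, and each site lies in $O(N)$ of the sets $R_x,C_x,S_x,F_x$. By Gronwall's inequality, the mean over $x$ of $|P_x-p_x|+|Q_x-p_xq_x|$ is $o(1)$.

The expected size of the matching is therefore $(1-O(\delta))N$. The coupling also shows that, at non-exceptional sites, the rank is asymptotically $\Poi(D_xt)$ and independent of candidacy. Ranks have bounded second moments, and $\sum c_x^2=O(N^2)$. So by \eqref{eq:integrals}, the expected cost is at most \eqref{eq:round}.

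Choose an outcome for which the cost plus $\delta^{-1/2}$ times the number of unmatched rows is at most its expectation. It misses $O(\sqrt\delta N)$ rows. Complete it by Lemma~\ref{lem:repair} with $A=U$, and let $\delta\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:window}}

We first prove Theorem~\ref{thm:window}. We exchange the vertices of intermediate degree with a random buffer, relabel the low-degree vertices by Lemma~\ref{lem:round}, and insert the core last.

Take a sequence of graphs $G$ with $e(G)\le\frac12\tau n^{3/2}$ along which $\mu(G)/n$ converges. We pass to subsequences freely. Fix a small $\varepsilon>0$ and then a large $K$. The symbol $\lesssim$ allows an additive error that tends to $0$ when $n\to\infty$ and then $K\to\infty$, with $\varepsilon$ fixed.

\medskip\noindent\textbf{The partition.}
Let $C_i$ be the set of vertices of degree at least $n/i$. We may assume that $\vol(C_i)/n^{3/2}$ converges for each $i$. Define the \emph{core} $C=C_{i(n)}$, where $i(n)\le\log n$ tends to infinity so slowly that $\vol(C)/n^{3/2}$ tends to the supremum of these limits. Then $|C|\le n^{1/2+o(1)}$.

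Let $M$ consist of the $\lceil n/K\rceil$ vertices of largest degree outside $C$, and let $V_0=V(G)\setminus(C\cup M)$. Degrees are $o(n)$ in $M$ and at most $\tau K\sqrt n$ in $V_0$. Since $e(C,M)\le\vol(C\setminus C_i)+|C_i||M|$ for every fixed $i$,
\begin{equation}\label{eq:CM}
 e(C,M)/n^{3/2}\lesssim0.
\end{equation}
Split $G[V_0]=G_1\cup G_2$ by Lemma~\ref{lem:spots}, and write $N_1,N_2$ for the neighbourhoods in these graphs.

For $v\in V_0$, let $d_1(v),s(v),m(v),a(v)$ be the least multiples of $\varepsilon$ exceeding
\[
 (1+\varepsilon)|N_1(v)|/\sqrt n,\qquad|N_2(v)|/\sqrt n,\qquad d_M(v)/\sqrt n,\qquad d_C(v)/\sqrt n,
\]
respectively. Call this quadruple the \emph{class} of $v$. We may assume that the proportion of each class converges. Classes of limiting proportion zero are \emph{rare}. Let $a_0$ be the least value of $a$ on the other classes, and replace $a$ by $\max\{a,a_0\}$ on the rare ones. Put
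\[
 d=d_1+m,\qquad r=a-a_0,\qquad g=d+r+s.
\]

\medskip\noindent\textbf{The buffer.}
Let $\beta$ be zero on rare classes and proportional to $1/g$ elsewhere, with average $1$ on $V_0$. Then $\beta=O(1/\varepsilon)$, independently of $K$. Choose $Z\subseteq V_0$ with $|Z|=|M|$ by taking a random proportion $(\beta+o(1))|M|/|V_0|$ of each class. By concentration of the hypergeometric distribution, we may fix $Z$ such that, for $i=1,2$ and all $v\in V_0$,
\begin{equation}\label{eq:b}
 b_i(v):=\frac{\sqrt n\,|N_i(v)\cap Z|}{|Z|}=\frac{\sqrt n}{|V_0|}\sum_{z\in N_i(v)}\beta(z)+o(1),
\end{equation}
and $e(Z)/|Z|^2=|V_0|^{-2}\sum_{uv\in E(G[V_0])}\beta(u)\beta(v)+o(n^{-1/2})$.

Put $U=V_0\setminus Z$ and $N=|U|$; for large $K$ we have $n/N\le1+\varepsilon$. From now on $\E$ and bars denote averages over $U$. The limiting distribution of $(d,r,s)$ on $U$ is a profile. Let $V$ and $h$ be its parameters, and let $\rho$ be an optimal plan, extended by zero to rare classes. The plan $\rho$ does not depend on $n$.

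The proportions of a non-rare class in $U$ and in $V_0$ differ by a factor $1+O(1/(\varepsilon K))$. Hence $\E\beta g\lesssim h$ and $\E\beta^2g\lesssim h$. By \eqref{eq:b} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \E b_2\lesssim\E\beta s,\qquad\E[b_1^2/d_1]\lesssim\E\beta^2d_1,\qquad\E[b_2^2/s]\lesssim\E\beta^2s.
\end{equation}
Set $\sigma=2e(M)/n^{3/2}+\bar m$ and $\Sigma=2a_0+\sigma+\bar r$. Counting edges gives
\begin{equation}\label{eq:budget}
 \bar g+\Sigma\lesssim\tau+O(\varepsilon).
\end{equation}

\medskip\noindent\textbf{Relabelling $G-C$.}
Take independent uniformly random bijections $\psi:M\to Z$ and $\psi':Z\to M$. The expected number of common edges inside $M\cup Z$ is $2e(M)e(Z)/\binom{|Z|}2+e(M,Z)^2/|Z|^2$. Since $2\beta(u)\beta(v)\le\beta(u)^2+\beta(v)^2$, this number divided by $n$ is
\begin{equation}\label{eq:cost1}
 \lesssim(\sigma-\bar m)\E\beta^2(d_1+s)+(\E\beta m)^2.
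\end{equation}

For a site $x=(u,v)\in U^2$ and $i=1,2$, let
\[
 c_i(x)=|\psi(N_G(u)\cap M)\cap N_i(v)|+|\psi'(N_i(u)\cap Z)\cap N_G(v)|.
\]
Mapping $u$ to $v$ creates $c_1(x)+c_2(x)$ common edges from $u$ to $M\cup Z$. The mean $\ell_i(x)$ of $c_i(x)$ is at most $m(u)b_i(v)+b_i(u)m(v)$. We apply Lemma~\ref{lem:round} to $G[U]$ with
\begin{gather*}
 D_x=d_1(u)d_1(v),\qquad\omega_x=e^{\ell_2(x)}\mathbf 1[c_2(x)=0],\qquad y_x=(\zeta_x-c_1(x))_+,\\
 c_x=c_1(x)+c_2(x)+a(u)b_2(v)+b_2(u)a(v).
\end{gather*}
Here $\zeta_x$ is given by Lemma~\ref{lem:poisson} for $D_x$, $\rho(u,v)$ and $\ell_1(x)$. The last two terms of $c_x$ will pay for the core.

We check that the hypotheses hold with probability $1-o(1)$. Each $c_i(x)$ counts the entries of $\psi$ and $\psi'$ in rectangles with sides $O(\sqrt n)$, while $|M|=\Theta(n)$. By factorial moments, any bounded number of such counts are asymptotically Poisson, with bounded moments. They are asymptotically independent when the rectangles pairwise share $o(n)$ cells. In particular $c_1(x)$ and $c_2(x)$ are asymptotically independent. So $\omega_x$ has expectation $1+o(1)$, and $\omega_xy_x/D_x$ has expectation $\rho(u,v)+o(1)$.

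Since $\Delta(G-C)=o(n)$, all but $o(n^2)$ pairs of vertices have $o(\sqrt n)$ common neighbours outside $C$. Hence almost all pairs of sites, and almost all pairs within a row or column, are asymptotically independent. Chebyshev's inequality gives (ii) and $\sum c_x^2=O(N^2)$. For (i), note that $\tr(A_{G_1}^2A_{G_2}^2)=o(n^{5/2})$ by \eqref{eq:walks}. So for almost every $v$, all but $o(n)$ pairs in $N_1(v)$ have $o(\sqrt n)$ common $G_2$-neighbours. For almost every $x$, the sum in (i) therefore has variance $o(n^2)$. Its mean is at most $D_xN/(1+\varepsilon)+o(n)$, which gives (i).

Now apply Lemma~\ref{lem:poisson} with $D'=m(u)d_1(v)+d_1(u)m(v)$. We have $D_x+D'\le d(u)d(v)$ and
\[
 \frac{\ell_1(x)^2}{D'}\le m(u)\frac{b_1(v)^2}{d_1(v)}+m(v)\frac{b_1(u)^2}{d_1(u)}.
\]
Also $2\E\rho ab_2'\lesssim2a_0\E b_2+\E\rho^2rs'+\bar r\,\E[b_2^2/s]$. By \eqref{eq:CS}, the expectation of \eqref{eq:round} divided by $n$ is
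\begin{equation}\label{eq:cost2}
 \lesssim V+\bar m\,\E\beta^2d_1+2a_0\E\beta s+\bar r\,\E\beta^2s.
\end{equation}
Together with $\psi$ and $\psi'$, the matching from Lemma~\ref{lem:round} defines a permutation $\pi_0$ of $V(G)\setminus C$.

\medskip\noindent\textbf{Inserting the core.}
For $z\in U$, define
\[
 \Gamma(z)=a_0d_1(z)+\frac1n\sum_{v\in N_G(z)\cap(M\cup Z)}d_C(\pi_0^{-1}v)+\frac1{\sqrt n}\sum_{v\in N_2(z)\cap U}a(\pi_0^{-1}v).
\]
Define $\Gamma'$ in the same way, with $\pi_0$ in place of $\pi_0^{-1}$. Choose $z,z'\in U$ independently, with probabilities proportional to $\beta$, and put $Y=a(z)a(z')+\Gamma(z)+\Gamma'(z')$.

Averaged over $z,\psi,\psi'$, the terms of $\Gamma(z)$ with $v\in M$ contribute $\lesssim\E\beta m\cdot\E\beta a$. Those with $v\in Z$ contribute $\lesssim0$, by \eqref{eq:CM}. By \eqref{eq:b}, the averages of the last sums in $\Gamma$ and $\Gamma'$ are covered by the last two terms of the charges $c_x$. We can therefore fix $\psi,\psi'$ and $\pi_0$ as follows. If $I_0$ is the number of common edges of $\pi_0$, then $I_0/n$ plus the mean of $Y$ is $\lesssim$ the sum of \eqref{eq:cost1}, \eqref{eq:cost2} and
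\[
 (\E\beta a)^2+2a_0\E\beta d_1+2\E\beta m\cdot\E\beta a.
\]
Write $a=a_0+r$ and use $(\E\beta(r+m))^2\le(\bar r+\bar m)\E\beta^2(r+m)$. The sum is then
\[
 \lesssim V+a_0^2+2a_0\E\beta g+(\sigma+\bar r)\E\beta^2g\lesssim V+a_0^2+\Sigma h.
\]
Since $a_0\le(\Sigma-\bar r)/2$, Theorem~\ref{thm:var} and \eqref{eq:budget} show that this is $\lesssim\Phi(\tau)+O(\varepsilon)$.

By Markov's inequality, with probability bounded away from zero $Y$ exceeds its mean by at most $\varepsilon$. Sort the vertices by their values of $a$, $\lfloor\Gamma/\varepsilon\rfloor$ and $\lfloor\Gamma'/\varepsilon\rfloor$. We obtain sets $B_0,B_0'\subseteq U$ of size $\Omega(n)$ such that, uniformly for $(z,z')\in B_0\times B_0'$,
\begin{equation}\label{eq:good}
 I_0/n+a(z)a(z')+\Gamma(z)+\Gamma'(z')\lesssim\Phi(\tau)+O(\varepsilon).
\end{equation}
If $C$ is empty, we are done. Otherwise Lemma~\ref{lem:spots} gives $B\subseteq B_0$ and $B'\subseteq B_0'$ of size $|C|$, each spanning $o(n)$ edges, such that
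\[
 W=U\cap\bigl(B\cup B'\cup N_1(B\cup B')\bigr)
\]
has size $o(n)$.

Delete from $\pi_0$ every site whose source or target lies in $W$. Reinsert the freed sources outside $B'$ and the freed targets outside $B$ by Lemma~\ref{lem:repair}, with $A=\{v\in U:a(v)=a_0\}$. For this step use the charges $c_1+c_2$. Then add independent uniformly random bijections $C\to B$ and $B'\to C$. This gives a permutation $\pi$ of $V(G)$. We bound its expected number of common edges.

Edges avoiding $C\cup B'$ contribute at most $I_0+o(n)$. Edges inside $C$ or inside $B'$ contribute at most $e(B)+e(B')=o(n)$. Edges between $C$ and $B'$ contribute $e(C,B)e(C,B')/|C|^2$, which is at most $n$ times the average of $a(z)a(z')$ over $B\times B'$. The other edges at $C$ contribute the expectation of
\[
 \frac1{|C|}\sum_{z\in B}\ \sum_{v\in N_G(z)\setminus(B\cup C)}d_C(\pi^{-1}v).
\]
If $v\in M\cup Z$, its preimage is unchanged. If $v\in W$, its preimage lies in $A$, where $a$ is smallest; this applies to every $v\in N_1(z)\cap U$ in the sum. Every other $v\in U$ keeps its preimage with probability $1-o(1)$. So the contribution is at most $n$ times the average of $\Gamma$ over $B$, plus $o(n)$. Symmetrically, the other edges at $B'$ are covered by $\Gamma'$.

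By \eqref{eq:good}, $\mu(G)/n\lesssim\Phi(\tau)+O(\varepsilon)$. Letting $K\to\infty$ and then $\varepsilon\to0$ proves Theorem~\ref{thm:window}.\qed

\medskip
Below the critical range, a much simpler exchange suffices.

\begin{lemma}\label{lem:small}
If $G$ has $n$ vertices and average degree $t=o(\sqrt n)$, then $\mu(G)\le(\frac13+o(1))t^2$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Let $M$ consist of the $\lceil\varepsilon n\rceil$ vertices of largest degree. All other degrees are at most $\Delta=t/\varepsilon=o(\sqrt n)$. Write $e(M)=\sigma n/2$, $e(M,V(G)\setminus M)=an$ and $e(G-M)=dn/2$, so that $t=\sigma+2a+d$. Choose a uniformly random $|M|$-set $Z$ outside $M$, and independent uniformly random bijections $M\to Z$ and $Z\to M$. On the remaining set $U$, choose $\pi$ uniformly among the permutations with no common edge in $G[U]$. These exist by Theorem~\ref{thm:SS}.

Given such a permutation with $\pi(u)=v$, exchanging the images of $u$ and $u'$ gives another one for all but at most $2\Delta^2$ choices of $u'\in U$. The result determines both $u'$ and $\pi$. Hence $\Pr(\pi(u)=v)\le1/(|U|-2\Delta^2)$.

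Up to factors $1+O(\varepsilon)$, the expected number of common edges is at most $\sigma d$ inside $M$ and inside $Z$ together, $a^2+o(t^2)$ between them, and $2ad$ between $M\cup Z$ and $U$. With $b=a+\sigma/2$, we have $\sigma d+a^2+2ad\le b^2+2b(t-2b)\le t^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\to\infty$ and $k/n\to\kappa$. The upper bound is Lemma~\ref{lem:upper}. The lower bound follows from Lemma~\ref{lem:small} if $\kappa=0$, from Theorem~\ref{thm:window} if $0<\kappa<\infty$, and from \eqref{eq:avg} if $\kappa=\infty$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} settles the first-order behaviour of $f(n,k)$ for large $k$. It does not give exact values for individual $k$, and we have not estimated the error term.

At $k=\kappa_*n$, two very different graphs are asymptotically optimal. One has about $0.52\sqrt n$ universal vertices. The other has maximum degree $O(\sqrt n)$, and about $15\%$ of its vertices are isolated. It would be interesting to prove stability above this point: for fixed $\kappa>\kappa_*$ and $k\sim\kappa n$, can every asymptotically optimal graph be turned into a disjoint union of cliques by changing $o(n^{3/2})$ edges?

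\end{document}
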